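\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Fluctuations of ergodic averages]{Variational inequalities for ergodic averages of contractions and fluctuation bounds for nonlinear ergodic theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $T$ is a linear contraction on a Banach space whose modulus of convexity satisfies $\delta_X(t)\ge (t/\kappa)^q$, then its ergodic averages satisfy
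$$\Big(\sum_{j}\|A_{n_{j+1}}x-A_{n_j}x\|^q\Big)^{1/q}\le 160\kappa\|x\|$$
along every increasing sequence $(n_j)$. The exponent is optimal, and there is a corresponding inequality for every modulus of convexity. This settles the case left open by Avigad and Rute, who needed $T$ to be power bounded from below. The proof also covers odd nonexpansive mappings on Hilbert spaces.

In the second part we show that, in every uniformly smooth Banach space, the resolvents of an accretive operator and the Halpern iterates of a nonexpansive mapping have a uniformly bounded number of $\eps$-fluctuations. In $2$-smooth spaces the bound is $\exp(C\eps^{-4}\log(2/\eps))$. Previously only a rate of metastability, not known to be primitive recursive, was available, and only under the additional assumption of uniform convexity.

The first part is motivated by an idea of van Neerven and Veraar: contractions can be inserted between the steps of a martingale argument.
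\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the oscillation of the ergodic averages
\begin{equation}\label{eq:An}
A_nx:=\frac1n\sum_{k=0}^{n-1}T^kx,\qquad n\ge1,
\end{equation}
and of their nonlinear counterparts. In \eqref{eq:An}, $T$ is a linear contraction on a Banach space $X$. If $X$ is uniformly convex, the averages converge in norm by Birkhoff's theorem \cite{Bir}, but they may do so arbitrarily slowly. What can be bounded uniformly is the number of large moves. An \emph{$\eps$-fluctuation} of a family $(y_t)$ is a pair $s<t$ with $\|y_t-y_s\|\ge\eps$. We write $N_\eps(y_t)$ for the supremum of all $N$ for which there are $\eps$-fluctuations $s_1<t_1\le s_2<\dots\le s_N<t_N$.

For Hilbert spaces the definitive result is due to Jones, Ostrovskii and Rosenblatt \cite{JOR}. With $q=2$, they proved that
\begin{equation}\label{eq:var}
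\Big(\sum_j\|A_{n_{j+1}}x-A_{n_j}x\|^q\Big)^{1/q}\le C\|x\|,\qquad n_1<n_2<\cdots.
\end{equation}
Their proof uses the spectral theorem for unitary operators and reaches contractions through the Sz.-Nagy dilation. Avigad and Rute \cite{AR} combined transference with Pisier's martingale cotype inequality \cite{Pis} to obtain \eqref{eq:var} in $q$-uniformly convex spaces, provided that $T$ is power bounded from above \emph{and from below}. For contractions they obtained only $N_\eps(A_nx)=O(\rho^{q+1}\log\rho)$ with $\rho=\|x\|/\eps$, improving on the metastability bounds of \cite{KL}, and the validity of \eqref{eq:var} was left open. Dilations are of limited help here: already on $L^p$ with $p\ne2$ there are contractions without a dilation to an $L^p$-space (see \cite{FG}). The later square function estimates of Hong, Liu and Xu \cite{HLX} on noncommutative $L^p$-spaces also concern invertible operators or classes of operators which admit dilations.

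Now let $T$ be a nonexpansive self-map of a bounded closed convex set $C$. The averages \eqref{eq:An} need no longer converge in norm, and their role is taken over by the Halpern iterates \cite{Hal}
\begin{equation}\label{eq:Halpern}
h_1:=x,\qquad h_n:=\tfrac1n x+\big(1-\tfrac1n\big)Th_{n-1},\quad n\ge 2,
\end{equation}
and the resolvents $R_tx=(I+t(I-T))^{-1}x$. For linear $T$ these are the Ces\`aro and Abel means. In Hilbert spaces both converge \cite{Bro,Wit92}, and explicit rates of metastability are known \cite{Koh}. In uniformly smooth spaces, convergence is due to Reich \cite{Rei} for the resolvents and to Shioji and Takahashi \cite{ST} for the iterates. These proofs use Banach limits or asymptotic centres together with a fixed point theorem. The best quantitative version we know of is that of Kohlenbach and Sipo\c s \cite{KS}. It assumes in addition that $X$ is uniformly convex, and it gives a rate of metastability which is definable in the fragment $T_1$ of G\"odel's system but is not known to be primitive recursive. It gives no bound on the number of fluctuations.

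We address both problems. We show that
\begin{itemize}
\item the inequality \eqref{eq:var} holds for all linear contractions, in a form which applies to every uniformly convex space;
\item the resolvents and the Halpern iterates have boundedly many fluctuations in every uniformly smooth space.
\end{itemize}

\begin{theorem}\label{thm:linear}
Let $T$ be a linear contraction on a uniformly convex Banach space $X$ with modulus of convexity $\delta_X$, and let $n_1<n_2<\cdots$. There is an absolute constant $C_0$ such that
$$\sum_j\delta_X\Big(\frac{\|A_{n_{j+1}}x-A_{n_j}x\|}{320}\Big)\le C_0,\qquad \|x\|\le1.$$
If $\delta_X(t)\ge(t/\kappa)^q$ for $t\in[0,2]$, where $2\le q<\infty$, then \eqref{eq:var} holds for all $x\in X$ with $C=160\kappa$.
\end{theorem}

In particular $N_\eps(A_nx)=O(\rho^q)$, and this order is optimal (Example \ref{ex:sharp}). The theorem applies with $q=\max\{p,2\}$ to all contractions on commutative and noncommutative $L^p$-spaces, $1<p<\infty$.

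The next result is a special case of Theorem \ref{thm:accretive}, which covers accretive operators. The function $\tau$ measures the smoothness of $X$ and is defined in Subsection \ref{ss:smooth}.

\begin{theorem}\label{thm:nonlinear}
Let $C$ be a closed convex set of diameter at most $1$ in a uniformly smooth Banach space, let $T:C\to C$ be nonexpansive, and let $x\in C$. For $0<\eps\le1$ put $\eta:=\frac{\eps^2}{10}\tau(\frac{\eps^2}{10})$. Then
$$\max\{N_\eps(R_tx),N_\eps(h_n)\}\le\exp\big(c_\tau\,\eta^{-1}\log(1/\eta)\big),$$
where $c_\tau$ depends only on $\tau$. In a $(2,D)$-smooth space the bound is at most $\exp(C_D\eps^{-4}\log(2/\eps))$.
\end{theorem}

We do not know whether the exponential growth in Theorem \ref{thm:nonlinear} is necessary. For resolvents in Hilbert spaces the correct order is $\eps^{-2}$.

The first part is motivated by work of van Neerven and Veraar \cite{NV}. They observed that Pinelis's martingale argument \cite{Pin} in $2$-smooth spaces proceeds one step at a time and sees the past only through its norm. It therefore applies to recursions $f_j=V_jf_{j-1}+dg_j$ with contractions $V_j$, and this allowed them to dispense with the Sz.-Nagy dilation in maximal inequalities for stochastic convolutions. Similarly, in Section \ref{sec:cotype} contractions are inserted between the steps of the dyadic martingale of an orbit. This turns Pisier's inequality, which controls an average over all dyadic intervals, into a bound at each fixed position. In Section \ref{sec:nonlinear} the inserted contractions are nonlinear resolvents, and they alternate with averaging steps and with the one-step smoothness inequality.

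Since no dilation is involved, linearity is not essential in the first part either. Section \ref{sec:ergodic} contains, besides the proof of Theorem \ref{thm:linear}, a proof of \eqref{eq:var} for odd nonexpansive mappings on Hilbert spaces and a polynomial fluctuation bound for power bounded operators on superreflexive spaces.

\section{Preliminaries}

Banach spaces are real and of dimension at least two; complex spaces are regarded as real ones. For $\Lambda>1$, fluctuations $(s_i,t_i)$ are called \emph{$\Lambda$-separated} if $s_{i+1}\ge\Lambda t_i$ for all $i$.

\subsection{Uniformly convex Banach spaces}

The modulus of convexity is
$$\delta_X(t):=\inf\{1-\tfrac12\|a+b\|:\ \|a\|,\|b\|\le1,\ \|a-b\|\ge t\},\qquad t\in[0,2].$$
We call $\Phi:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is strictly increasing, $\Phi(0)=0$, and $u\mapsto\Phi(\sqrt u)$ is convex. Such a function is convex and satisfies
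\begin{equation}\label{eq:2convex}
\Phi(st)\le s^2\Phi(t),\qquad 0\le s\le1,\ t\ge0.
\end{equation}
For scalar families we use the Luxemburg norm
$$\|(a_j)\|_\Phi:=\inf\Big\{\la>0:\ \sum_j\Phi(|a_j|/\la)\le1\Big\}.$$

\begin{lemma}\label{lem:Figiel}
If $X$ is uniformly convex, there is an admissible $\Phi$ such that $C_0^{-1}\delta_X(t/2)\le\Phi(t)\le\delta_X(t)$ on $[0,2]$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
By a result of Figiel \cite{Fig} there is an absolute constant $C_0$ such that $\delta_X(s)/s^2\le C_0\delta_X(t)/t^2$ for $0<s\le t\le2$. Put $h(s):=\inf_{s\le t\le2}\delta_X(t)/t^2$ on $(0,2]$ and $h(s):=h(2)$ for $s>2$. Then $h$ is positive and nondecreasing, so $\Phi(t):=\int_0^{t^2}h(\sqrt v)\,dv$ is admissible. Moreover $\frac34t^2h(t/2)\le\Phi(t)\le t^2h(t)$, which gives both bounds.
\end{proof}

\subsection{Uniformly smooth Banach spaces}\label{ss:smooth}

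Let $X$ be uniformly smooth. Its duality mapping $J$ is single-valued, and
$$\sigma(t):=\sup\{\|a+b\|^2-\|a\|^2-2\lb b,Ja\rb:\ \|a\|\le1,\ \|b\|\le t\}$$
satisfies $\sigma(t)=o(t)$ as $t\downarrow0$. We fix a function $\tau:(0,1)\to(0,1]$ with
\begin{equation}\label{eq:tau}
\sigma(\tau(\theta))\le\theta\,\tau(\theta),\qquad 0<\theta<1.
\end{equation}
The space is \emph{$(2,D)$-smooth}, with $D\ge1$, if $\|a+b\|^2+\|a-b\|^2\le2\|a\|^2+2D^2\|b\|^2$ for all $a,b$. In that case $\sigma(t)\le D^2t^2$ (see \cite[Section 2.1]{NV}), and one may take $\tau(\theta)=\theta/D^2$.

For $\|a\|,\|b\|\le1$ we have $\|a+tb\|^2+\|a-tb\|^2\le2+2\sigma(t)$, and therefore
\begin{equation}\label{eq:smooth}
\|a+tb\|+\|a-tb\|\le2+\sigma(t).
\end{equation}

The next two lemmas are finite forms of known facts: uniformly smooth spaces have normal structure (see \cite{Tur}) and satisfy James's criterion for superreflexivity \cite{Jam}. We give proofs in order to have explicit constants.

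\begin{lemma}\label{lem:normal}
Let $c:=\frac1{64}\tau(\frac12)$. If a random variable $Z$ takes its values in a finite subset of $X$ of diameter at most $r$, then $\E\|Z-\E Z\|\le(1-4c)r$.
\end{lemma}

\begin{proof}
We may assume that $r=1$. Let $t:=\tau(\frac12)$. Given three points $z_1,z_2,z_3$ of the set, put $a:=z_1-z_2$ and $b:=z_2-z_3$, and define $e_1,e_2\ge0$ by
$$\|z_1-\tfrac12(z_2+z_3)\|=1-e_1,\qquad\|z_2-\tfrac12(z_1+z_3)\|=1-e_2.$$
A norming functional for $a+(a+b)$ is at least $1-2e_1$ on both $a$ and $a+b$. Hence $\|a+tb\|\ge1-2e_1$. A norming functional for $b-a$ is at least $1-2e_2$ on both $b$ and $-a$. Hence $\|a-tb\|\ge(1+t)(1-2e_2)$. By \eqref{eq:smooth} and \eqref{eq:tau}, these two lower bounds add up to at most $2+t/2$, so $e_1+e_2\ge t/8$.

If $z_1,z_2,z_3$ are independent copies of $Z$, then $\E e_1=\E e_2\ge t/16=4c$. Jensen's inequality gives $\E\|Z-\E Z\|\le\E(1-e_1)\le1-4c$.
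\end{proof}

\begin{lemma}\label{lem:James}
For $0<c<1$ let $n:=\lfloor 8/(c\,\tau(c/4))\rfloor+1$ and $L(c):=2^n\lceil2/c\rceil+1$. If $L=L(c)$ and $\{z_1,\dots,z_L\}\subseteq X$ has diameter at most $r$, then there exist $1\le m<L$, $u\in\conv\{z_l:l\le m\}$ and $v\in\conv\{z_l:l>m\}$ with $\|u-v\|\le cr$.
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $z_1=0$. If the assertion fails, then for every $m<L$ there are a norm one functional $f_m$ and $\alpha_m\in[0,1]$ such that $f_m(z_l)\le\alpha_m$ for $l\le m$ and $f_m(z_l)\ge\alpha_m+c$ for $l>m$. We can select $2^n$ indices $m$ for which the $\alpha_m$ lie in one interval of length $c/2$. Keeping the selected functionals in their order, form their averages over dyadic groups.

Let $F$ and $G$ be the averages over the left and right halves of such a group, and let $m$ be the first index of the right half. Then $(F-G)(z_m)\ge c/2$. Put $t:=\tau(c/4)$ and $\varrho:=\max\{\|F\|,\|G\|\}\le1$. For $\|a\|\le1$, \eqref{eq:smooth} gives
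$$(F+G)(a)+\tfrac12ct\le F(a+tz_m)+G(a-tz_m)\le2\varrho+\tfrac14ct.$$
Thus $\|\frac12(F+G)\|\le\varrho-ct/8$. By induction the average of all $2^n$ functionals has norm at most $1-nct/8<0$, which is impossible.
\end{proof}

\subsection{Resolvents}\label{ss:res}

Let $X$ be uniformly smooth. An operator $B\subseteq X\times X$ is \emph{accretive} if $\lb b-b',J(u-u')\rb\ge0$ whenever $b\in Bu$ and $b'\in Bu'$. Its resolvents $R_\la:=(I+\la B)^{-1}$ are single-valued, and $(w-R_\la w)/\la\in BR_\la w$. A convex set $C$ is \emph{invariant} if every $R_\la$, $\la>0$, is defined on $C$ and maps $C$ into itself. If $B$ is $m$-accretive, the closed balls centred at a zero of $B$ are invariant. If $T$ is a nonexpansive self-map of a closed convex set $C$, then $B=I-T$ is accretive and $C$ is invariant, by Banach's fixed point theorem.

\begin{lemma}\label{lem:res}
Let $C$ be invariant and of diameter at most $1$. Let $v,w\in C$ and $t,\la>0$, and put $y:=R_tv$ and $z:=R_\la w$. Then
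\begin{align}
\|y-z\|^2&\le\lb v-z,J(y-z)\rb+t/\la,\label{eq:R1}\\
\|y-z\|^2&\le\|y-w\|^2+2\la/t.\label{eq:R2}
\end{align}
Moreover, $\|R_tv-R_sv\|\le1-s/t$ for $0<s\le t$.
\end{lemma}

\begin{proof}
By accretivity,
\begin{equation}\label{eq:acc}
\la\lb v-y,J(y-z)\rb\ge t\lb w-z,J(y-z)\rb,
\end{equation}
and both pairings have modulus at most $1$. Hence $\lb v-y,J(y-z)\rb\ge-t/\la$, which is \eqref{eq:R1}. Also $\lb w-z,J(y-z)\rb\le\la/t$, so
$$\|y-z\|^2\le\lb y-w,J(y-z)\rb+\la/t\le\tfrac12\|y-w\|^2+\tfrac12\|y-z\|^2+\la/t.$$
This is \eqref{eq:R2}. Finally, for $w=v$ and $\la=s$, \eqref{eq:acc} becomes $t\|y-z\|^2\le(t-s)\lb y-v,J(y-z)\rb$, which gives the last assertion.
\end{proof}

\section{Inserting contractions into the cotype inequality}\label{sec:cotype}

Let $(x_n)_{n\ge0}$ be a bounded sequence in a Banach space and let $\mathcal P$ be the set of probability measures on $\{0,1,2,\dots\}$. We write
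$$x(\mu):=\sum_n\mu(n)x_n\quad(\mu\in\mathcal P),\qquad a_n:=\frac1n\sum_{k=0}^{n-1}x_k\quad(n\ge1).$$
In the following theorem, \eqref{eq:Psi1} says that the shift acts contractively and \eqref{eq:Psi2} is the one-step inequality behind martingale cotype.

\begin{theorem}\label{thm:abstract}
Let $\Phi$ be admissible. Suppose that $\Psi:\mathcal P\to[0,1]$ satisfies, for all $\mu,\nu\in\mathcal P$,
\begin{align}
\Psi(\nu*\mu)&\le\Psi(\mu),\label{eq:Psi1}\\
\Phi(\|x(\mu)-x(\nu)\|)&\le\max\{\Psi(\mu),\Psi(\nu)\}-\Psi(\tfrac12(\mu+\nu)).\label{eq:Psi2}
\end{align}
Then for all $n_1<n_2<\cdots$ we have
$$\sum_j\Phi\big(\tfrac1{160}\|a_{n_{j+1}}-a_{n_j}\|\big)\le1.$$
\end{theorem}

The proof uses the customary splitting into long and short variations (see \cite{JOR,JKRW}) and requires three lemmas, in which the hypotheses of the theorem are assumed. For $l,i\ge0$ let $\mu_{l,i}$ be the uniform distribution on the integers in $I_{l,i}:=[i2^l,(i+1)2^l)$, and let
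$$d_{l,i}:=x(\mu_{l,2i})-x(\mu_{l,2i+1}).$$
Up to a factor $\pm\frac12$, these are the values of the differences of the dyadic martingale of $n\mapsto x_n$. The first lemma is the analogue of the observation in \cite{NV}. A related telescoping argument for isometries occurs in \cite{ANT}.

\begin{lemma}\label{lem:chain}
For every fixed $i\ge0$ we have $\sum_{l\ge0}\Phi(\|d_{l,i}\|)\le1$.
\end{lemma}

\begin{proof}
We pass from $\mu_{l,i}$ to $\mu_{l+1,i}$ by a shift followed by a martingale step:
$$\mu_{l,i}\ \longmapsto\ \mu_{l,2i}\ \longmapsto\ \tfrac12(\mu_{l,2i}+\mu_{l,2i+1})=\mu_{l+1,i}.$$
Both $\mu_{l,2i}$ and $\mu_{l,2i+1}$ are right shifts of $\mu_{l,i}$. Therefore \eqref{eq:Psi1} and \eqref{eq:Psi2} give $\Phi(\|d_{l,i}\|)\le\Psi(\mu_{l,i})-\Psi(\mu_{l+1,i})$, and the sum telescopes.
\end{proof}

\begin{lemma}[Short variations]\label{lem:short}
Let $[s_j,t_j]$ be intervals with integer endpoints and disjoint interiors, each contained in an interval of the form $[2^k,2^{k+1}]$. Then $\|(\|a_{t_j}-a_{s_j}\|)_j\|_\Phi\le9$.
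\end{lemma}

\begin{proof}
Let $h_{l,i}$ be the indicator of $I_{l,2i}$ minus that of $I_{l,2i+1}$, and put $w_{l,i}(n):=\frac1{2n}\sum_{r<n}h_{l,i}(r)$. Expanding $r\mapsto x_r$ in Haar functions on $[0,2^{k+1})$ and averaging over $r<n$, we obtain
$$a_n=a_{2^{k+1}}+\sum_{m=0}^k\ \sum_{i<2^m}w_{k-m,i}(n)\,d_{k-m,i},\qquad2^k\le n\le2^{k+1}.$$
For given $l$ and $n$ there is at most one $i$ with $w_{l,i}(n)\ne0$. The function $n\mapsto\sum_{r<n}h_{l,i}(r)$ takes values in $[0,2^l]$ and has total variation $2^{l+1}$. Hence the total variation of $w_{k-m,i}$ on $[2^k,2^{k+1}]$ is at most
\begin{equation}\label{eq:TV}
2^{k-m+1}\,2^{-k-1}+2^{k-m}\,2^{-k-2}=\tfrac54\,2^{-m}.
\end{equation}

Let $k(j)$ be the index with $[s_j,t_j]\subseteq[2^{k(j)},2^{k(j)+1}]$. Then $a_{t_j}-a_{s_j}=\sum_{m\ge0}v_{j,m}$, where $v_{j,m}:=0$ for $m>k(j)$ and otherwise
$$v_{j,m}:=\sum_{i<2^m}\omega_{j,m,i}\,d_{k(j)-m,i},\qquad\omega_{j,m,i}:=w_{k(j)-m,i}(t_j)-w_{k(j)-m,i}(s_j).$$
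The last sum has at most two nonzero terms. Put $\la_m:=\frac52\,2^{-m/2}$. By \eqref{eq:TV}, for all $k\ge m$ and $i<2^m$,
$$\sum_{j:\,k(j)=k}\big(2|\omega_{j,m,i}|/\la_m\big)^2\le2^{-m}.$$
Using \eqref{eq:2convex} and then Lemma \ref{lem:chain}, we find that
\begin{align*}
\sum_j\Phi(\|v_{j,m}\|/\la_m)&\le\sum_{k\ge m}\sum_{i<2^m}\sum_{j:\,k(j)=k}\big(2|\omega_{j,m,i}|/\la_m\big)^2\,\Phi(\|d_{k-m,i}\|)\\
&\le2^{-m}\sum_{i<2^m}\sum_{k\ge m}\Phi(\|d_{k-m,i}\|)\le1.
\end{align*}
Thus $\|(\|v_{j,m}\|)_j\|_\Phi\le\la_m$. It remains to note that $\sum_m\la_m<9$.
\end{proof}

For the long variations we pass to Abel means. For $t>0$ let $\gamma_t\in\mathcal P$ be the geometric distribution $\gamma_t(n):=t^n/(1+t)^{n+1}$.

\begin{lemma}[Long variations]\label{lem:long}
If $0<s<t$, then
$$\Phi(\|x(\gamma_s)-x(\gamma_t)\|)\le\Psi(\gamma_s)-\Psi(\gamma_t).$$
\end{lemma}

\begin{proof}
The generating function of $\gamma_t$ is $1/(1+tz)$, where $z=1-\zeta$ and $\zeta$ is the usual variable. For $r\ge s$ the probability measure $\nu_r:=\frac sr\delta_0+(1-\frac sr)\gamma_r$ has generating function $(1+sz)/(1+rz)$. It follows that
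$$\gamma_t=\nu_t*\gamma_s\qquad\text{and}\qquad\gamma_t=\nu_{(s+t)/2}*\tfrac12(\gamma_s+\gamma_t).$$
By \eqref{eq:Psi1}, $\Psi(\gamma_t)\le\Psi(\gamma_s)$ and $\Psi(\gamma_t)\le\Psi(\frac12(\gamma_s+\gamma_t))$. Now apply \eqref{eq:Psi2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
For $k\ge0$ let $e_k$ be the diameter of $\{a_n:2^k\le n\le2^{k+1}\}$, and put $b_k:=x(\gamma_{2^k})$ and $r_k:=\|b_k-a_{2^k}\|$. By Lemma \ref{lem:short}, $\|(e_k)\|_\Phi\le9$.

\smallskip
\emph{Step 1}. We estimate $(r_k)$. Summation by parts gives $b_k=\E a_N$, where $\P(N=n)=n(1-p)^2p^{n-1}$ for $n\ge1$ and $p:=2^k/(1+2^k)$. We have
$$\|a_N-a_{2^k}\|\le\sum_{i<k}e_i\mathbf 1_{\{N<2^{i+1}\}}+\sum_{i\ge k}e_i\mathbf 1_{\{N\ge2^i\}}.$$
Since $\P(N=n)\le n4^{-k}$ and $\E N=1+2^{k+1}\le3\cdot2^k$, this implies
$$r_k\le2\sum_{i<k}4^{i-k}e_i+3\sum_{i\ge k}2^{k-i}e_i.$$
The right-hand side is a convolution of $(e_i)$ with a kernel of mass less than $7$. Hence $\|(r_k)\|_\Phi\le63$.

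\smallskip
\emph{Step 2}. Put $k_j:=\lfloor\log_2n_j\rfloor$. The terms $\|a_{n_{j+1}}-a_{n_j}\|$ with $k_j=k_{j+1}$ form a family of norm at most $9$, by Lemma \ref{lem:short}. For the other terms we use
$$\|a_{n_{j+1}}-a_{n_j}\|\le(e_{k_j}+r_{k_j})+\|b_{k_{j+1}}-b_{k_j}\|+(e_{k_{j+1}}+r_{k_{j+1}}).$$
As $j$ runs through these terms, the $k_j$ are distinct and so are the $k_{j+1}$. The outer terms on the right thus contribute at most $72$ each. The middle one contributes at most $1$, by Lemma \ref{lem:long} and telescoping. Altogether $\|(\|a_{n_{j+1}}-a_{n_j}\|)_j\|_\Phi\le154$.
\end{proof}

\section{Variational inequalities for ergodic averages}\label{sec:ergodic}

\subsection{Linear contractions}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $\|x\|\le1$ and let $\Phi$ be admissible with $\Phi\le\delta_X$ on $[0,2]$. We apply Theorem \ref{thm:abstract} with $x_n:=T^nx$ and $\Psi(\mu):=\|x(\mu)\|$. Since $x(\nu*\mu)=\sum_n\nu(n)T^nx(\mu)$, \eqref{eq:Psi1} holds. If $r:=\max\{\|a\|,\|b\|\}\in(0,1]$, the convexity of $\Phi$ gives
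$$r-\tfrac12\|a+b\|\ge r\,\delta_X(\|a-b\|/r)\ge r\,\Phi(\|a-b\|/r)\ge\Phi(\|a-b\|),$$
and this is \eqref{eq:Psi2}. The first assertion follows by taking the function $\Phi$ of Lemma \ref{lem:Figiel}, and the second by taking $\Phi(t)=(t/\kappa)^q$ and rescaling $x$.
\end{proof}

As was noted in \cite{AR}, the exponent $q$ cannot be lowered.

\begin{example}\label{ex:sharp}
On $\ell^q_N$ let $T$ be diagonal with entries $1-1/m_k$, and let $x=N^{-1/q}(1,\dots,1)$. If $m_1,\dots,m_N$ increase rapidly enough, the $N$ coordinates of $A_nx$ drop from above $\frac34N^{-1/q}$ to below $\frac14N^{-1/q}$ on disjoint ranges of $n$. Hence $N_\eps(A_nx)\ge(2\eps)^{-q}$ for $\eps=\frac12N^{-1/q}$.
\end{example}

\subsection{Odd mappings: Hilbert spaces}

Baillon \cite{Bai} proved that the averages \eqref{eq:An} of an odd nonexpansive mapping on a Hilbert space converge in norm. Wittmann \cite{Wit90} showed that condition \eqref{eq:odd} below is enough, and a rate of metastability for his theorem was found by Safarik \cite{Saf}. The following result shows that the inequality of \cite{JOR} holds in this generality.

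\begin{theorem}\label{thm:odd}
Let $C$ be a subset of a Hilbert space and let $T:C\to C$ satisfy
\begin{equation}\label{eq:odd}
\|Tu+Tv\|\le\|u+v\|,\qquad u,v\in C.
\end{equation}
Then \eqref{eq:var} holds for all $x\in C$, with $q=2$ and constant $160\sqrt8$.
\end{theorem}

\begin{proof}
By \eqref{eq:odd}, $\|T^nx\|\le\|x\|$, so we may assume that $x\ne0$. Put $x_n:=T^nx/\|x\|$ and
$$\Psi(\mu):=\frac14\sum_{m,n}\mu(m)\mu(n)\|x_m+x_n\|^2=\frac12\|x(\mu)\|^2+\frac12\sum_n\mu(n)\|x_n\|^2.$$
The first expression shows that $\Psi$ does not increase under right shifts. The second shows that $\Psi$ is convex and continuous, with values in $[0,1]$. This gives \eqref{eq:Psi1}. By the parallelogram identity, \eqref{eq:Psi2} holds with $\Phi(t)=t^2/8$, and Theorem \ref{thm:abstract} applies.
\end{proof}

\subsection{The non-contractive case}

Without contractivity we still obtain a polynomial bound. The argument is of the type used for bases in superreflexive spaces \cite{GG}, and it is a model for Lemma \ref{lem:shrink} below.

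\begin{proposition}\label{prop:pb}
Let $X$ be superreflexive and $K\ge1$. There are $C,q<\infty$ such that $N_\eps(A_nx)\le C\eps^{-q}$ whenever $T$ is linear, $\sup_n\|T^n\|\le K$, $\|x\|\le1$ and $0<\eps\le1$.
\end{proposition}

\begin{proof}
By Enflo's theorem \cite{Enf} we may assume, after changing the norm and the constant $K$, that $X$ is uniformly smooth. For $m\le n$ a direct computation gives
$$\|A_nA_m-A_n\|\le Km/n,\qquad\|A_n-A_m\|\le2K(1-m/n).$$
Let $L:=L(1/(4K))$ be as in Lemma \ref{lem:James}, $\Lambda:=16K/\eps$ and $d:=\lceil\log_2(8K/\eps)\rceil$.

Consider $(2L)^k$ $\Lambda$-separated $\eps$-fluctuations, $k\ge1$, and let $r$ be the diameter of the set of values $A_nx$ at their endpoints. Divide them into $2L$ consecutive groups of equal size. Choose an endpoint $m_l$ in group $2l-1$ and put $z_l:=A_{m_l}x$. Let $m,u,v$ be given by Lemma \ref{lem:James}. For every endpoint $n$ in group $2m$ we have $\|A_nu-A_nx\|\le K/\Lambda$ and $\|A_nv-v\|\le K/\Lambda$, and hence $\|A_nx-v\|\le r/4+2K/\Lambda$. The diameter associated with this group is thus at most $r/2+4K/\Lambda$.

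Starting with $(2L)^d$ fluctuations and $r\le2K$, we would arrive after $d$ steps at a single one of size at most $2^{1-d}K+8K/\Lambda<\eps$. So there are fewer than $(2L)^d$ $\Lambda$-separated $\eps$-fluctuations. Every $\eps$-fluctuation satisfies $t\ge(1+\eps/(2K))s$. Consequently $N_\eps(A_nx)\le C_K\,\eps^{-1}\log(2/\eps)\,(2L)^d$, which is a polynomial bound.
\end{proof}

\section{Fluctuation bounds for nonlinear ergodic averages}\label{sec:nonlinear}

In this section $X$ is uniformly smooth, $B$ is accretive, $C$ is an invariant convex set of diameter at most $1$, and $x\in C$. We consider two families $(y_t)$:
\begin{itemize}
\item[(R)] $y_t:=R_tx$ for $t>0$;
\item[(H)] $y_t:=h_t$ for $t=1,2,\dots$, where $C$ is closed, $T:C\to C$ is nonexpansive, $B=I-T$, and $h_t$ is given by \eqref{eq:Halpern}.
\end{itemize}

\begin{theorem}\label{thm:accretive}
Let $0<\eps\le1$ and $\eta:=\frac{\eps^2}{10}\tau(\frac{\eps^2}{10})$. In both cases \emph{(R)} and \emph{(H)},
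$$N_\eps(y_t)\le\exp\big(c_\tau\,\eta^{-1}\log(1/\eta)\big),$$
where $c_\tau$ depends only on $\tau$.
\end{theorem}

In a $(2,D)$-smooth space we may take $\eta=\eps^4/(100D^2)$, so this contains Theorem \ref{thm:nonlinear}. An explicit form of the bound is given in \eqref{eq:explicit}.

\subsection{Three estimates}

To treat the two cases together we attach a $C$-valued random variable $Y_t$ to each $t$. In case (R) we put $Y_t:=y_t$. In case (H) we let $Y_n$ equal $h_k$ with probability $2k/(n(n+1))$, $k=1,\dots,n$.

\begin{lemma}\label{lem:three}
Let $s\le t$, $\la>0$, $w\in C$ and $z:=R_\la w$. Then
\begin{align}
\|y_t-y_s\|^2&\le t/s-1,\label{eq:H1}\\
\tfrac12\|y_t-z\|^2&\le\E\lb x-z,J(Y_t-z)\rb+t/\la,\label{eq:H2}\\
\E\|Y_t-z\|^2&\le\E\|Y_t-w\|^2+6\la/t.\label{eq:H3}
\end{align}
\end{lemma}

\begin{proof}
In case (R) these estimates follow from Lemma \ref{lem:res}. In case (H) we use that $\alpha^2\le\beta^2+2\delta$ whenever $\alpha,\beta\in[0,1]$, $\delta\ge0$ and $\alpha\le\beta+\delta$. Terms with the factor $k-1$ are read as zero for $k=1$.

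\smallskip
\emph{Proof of \eqref{eq:H1}}. For $m\ge1$ we have
$$k(h_{k+m}-h_k)=(k-1)(Th_{k+m-1}-Th_{k-1})-\tfrac m{k+m}(x-Th_{k+m-1}).$$
Taking norms and summing over $k\le n$ gives $n\|h_{n+m}-h_n\|\le m\log(1+n/m)\le\sqrt{mn}$.

\smallskip
\emph{Proof of \eqref{eq:H2}}. We have $k(h_k-z)=(k-1)(Th_{k-1}-z)+(x-z)$ and $\|z-Tz\|\le1/\la$. The inequality $\|a+b\|^2\le\|a\|^2+2\lb b,J(a+b)\rb$ yields
$$k^2\|h_k-z\|^2\le(k-1)^2\big(\|h_{k-1}-z\|^2+2/\la\big)+2k\lb x-z,J(h_k-z)\rb.$$
Summing over $k\le n$, we get
$$n^2\|h_n-z\|^2\le n(n+1)\,\E\lb x-z,J(Y_n-z)\rb+2n^3/(3\la).$$
Now divide by $n(n+1)$.

\smallskip
\emph{Proof of \eqref{eq:H3}}. Put $\alpha_0:=0$, $\alpha_k:=\|h_k-z\|^2$ and $\beta_k:=\|h_k-w\|^2$. For $k\ge2$ we have $\|h_k-Tz\|\le\|h_{k-1}-z\|+1/k$. Hence $\|h_k-Tz\|^2\le\alpha_{k-1}+2/k$, and this is trivially true for $k=1$. From $(1+\la)(h_k-z)=(h_k-w)+\la(h_k-Tz)$ and convexity we obtain
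$$\alpha_k\le\beta_k+\la(\alpha_{k-1}-\alpha_k+2/k).$$
Since $\sum_{k\le n}k(\alpha_{k-1}-\alpha_k)\le n$, it follows that $\sum_{k\le n}k\alpha_k\le\sum_{k\le n}k\beta_k+3\la n$. Divide by $n(n+1)/2$.
\end{proof}

\subsection{Averaging with inserted resolvents}

By \eqref{eq:H3}, a resolvent with $\la\ll t$ acts almost contractively on the function $w\mapsto\E\|Y_t-w\|^2$. As this function is convex, we may alternate such resolvents with convex combinations without losing control of it. On the other hand, \eqref{eq:H2} is useful only for $\la\gg t$. The next lemma bridges the gap: it uses resolvents at small scales to produce a point which is almost fixed by a resolvent at a larger scale. It is a finite version of the shrinking argument in the fixed point theory of spaces with uniform normal structure (see \cite{CM}).

From now on $c$ is the constant of Lemma \ref{lem:normal}, and $L:=L(c)$ is as in Lemma \ref{lem:James}.

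\begin{lemma}\label{lem:shrink}
Let $d\ge1$, $M:=(2L)^d$ and $\Lambda>1$, and let $\la_1,\dots,\la_M>0$ satisfy $\la_{j+1}\ge\Lambda\la_j$. For every $w\in C$ there are an index $j$ and points $w=u_0,u_1,\dots,u_d$ in $C$ such that:
\begin{enumerate}
\item[\rm(i)] $u_{k+1}\in\conv\{R_{\la_i}u_k:i<j\}$ for $0\le k<d$;
\item[\rm(ii)] $\|u_d-R_{\la_j}u_d\|\le(1-2c)^d+c^{-1}\sqrt{2/\Lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta:=\sqrt{2/\Lambda}$. By \eqref{eq:R2},
\begin{equation}\label{eq:nearly}
\|R_{\la_l}u-R_{\la_i}u'\|\le\|R_{\la_l}u-u'\|+\beta,\qquad i<l,\quad u,u'\in C.
\end{equation}
Let $r_0:=1$ and $r_{k+1}:=(1-2c)r_k+2\beta$. We construct points $u_k$ and intervals of integers $\{1,\dots,M\}=W_0\supseteq W_1\supseteq\dots\supseteq W_d$, with $|W_k|=(2L)^{d-k}$, such that
\begin{equation}\label{eq:induct}
\|u_k-R_{\la_i}u_k\|\le r_k,\qquad i\in W_k.
\end{equation}
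For $k=0$ this holds with $u_0=w$.

Given $u_k$ and $W_k$, divide $W_k$ into $2L$ consecutive parts of equal size. Choose an index $i_l$ in part $2l-1$ and put $z_l:=R_{\la_{i_l}}u_k$ for $l=1,\dots,L$. By \eqref{eq:nearly} with $u=u'=u_k$ and by \eqref{eq:induct}, these points form a set of diameter at most $r:=r_k+\beta$. Lemma \ref{lem:James} provides an index $m$, a point $u_{k+1}\in\conv\{z_l:l\le m\}$ and a random variable $Z$ with values in $\{z_l:l>m\}$ such that $\|u_{k+1}-\E Z\|\le cr$.

Let $W_{k+1}$ be part $2m$. For $i\in W_{k+1}$ we have $i_m<i<i_{m+1}$. By \eqref{eq:nearly} and Lemma \ref{lem:normal},
\begin{align*}
\|u_{k+1}-R_{\la_i}u_{k+1}\|&\le cr+\E\|Z-R_{\la_i}u_{k+1}\|\\
&\le cr+\E\|Z-u_{k+1}\|+\beta\\
&\le2cr+(1-4c)r+\beta\le r_{k+1}.
\end{align*}
This completes the construction. If $j$ is the only element of $W_d$, then (i) holds, and (ii) follows from $r_d\le(1-2c)^d+\beta/c$.
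\end{proof}

\subsection{Proof of the fluctuation bound}

\begin{proof}[Proof of Theorem \ref{thm:accretive}]
Put $\theta:=\tau(\eps^2/10)$, so that $\eta=\theta\eps^2/10$, and let
$$d:=\Big\lceil\frac1{2c}\log\frac{16}\eta\Big\rceil,\qquad M:=(2L)^d,\qquad\Lambda:=\frac{512}{c^2\eta^2}.$$
Since $d\le9/(c\eta)$ and $\eta\le\eps^2/10$, these choices give
\begin{equation}\label{eq:choices}
(1-2c)^d+c^{-1}\sqrt{2/\Lambda}\le\eta/8,\qquad6d/\Lambda\le\eta/4,\qquad1/\Lambda\le\eps^2/40.
\end{equation}
With an $\eps$-fluctuation $F=(s,t)$ we associate the convex function
$$\varphi_F(w):=\tfrac12\E\|Y_s-w\|^2+\tfrac12\E\|Y_t-w\|^2,\qquad w\in C.$$
It takes values in $[0,1]$ and is $2$-Lipschitz on $C$.

\smallskip
\emph{Step 1}. Let $z=R_\la u$ with $u\in C$, and put $z':=z+\theta(x-z)\in C$. We show that
\begin{equation}\label{eq:descent}
\varphi_F(z')\le\varphi_F(z)-\eta\qquad\text{whenever }F=(s,t)\text{ satisfies }\la\ge\Lambda t.
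\end{equation}
Indeed, $\|y_s-z\|^2+\|y_t-z\|^2\ge\eps^2/2$. Hence \eqref{eq:H2} and \eqref{eq:choices} give
$$G:=\tfrac12\E\lb x-z,J(Y_s-z)\rb+\tfrac12\E\lb x-z,J(Y_t-z)\rb\ge\frac{\eps^2}8-\frac1\Lambda\ge\frac{\eps^2}{10}.$$
By the definition of $\sigma$ and \eqref{eq:tau},
$$\varphi_F(z')\le\varphi_F(z)-2\theta G+\sigma(\theta)\le\varphi_F(z)-2\eta+\eta.$$

\smallskip
\emph{Step 2}. Let a finite $\Lambda^2$-separated family of $\eps$-fluctuations be divided into $M$ nonempty consecutive groups $\mathcal F_1,\dots,\mathcal F_M$, and let $w\in C$. We claim that there are an index $j$ and a point $w'\in C$ such that
\begin{equation}\label{eq:decrement}
\varphi_F(w')\le\varphi_F(w)-\eta/2,\qquad F\in\mathcal F_j.
\end{equation}
Let $\la_j$ be $\Lambda$ times the last endpoint in $\mathcal F_j$. Then $\la_{j+1}\ge\Lambda\la_j$, so Lemma \ref{lem:shrink} provides $j$ and $u_0,\dots,u_d$. If $F=(s,t)\in\mathcal F_j$, then $\la_i\le s/\Lambda$ for all $i<j$. By \eqref{eq:H3}, Lemma \ref{lem:shrink}(i) and convexity, $\varphi_F(u_{k+1})\le\varphi_F(u_k)+6/\Lambda$ for $0\le k<d$. Thus
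$$\varphi_F(u_d)\le\varphi_F(w)+\eta/4.$$
The point $z:=R_{\la_j}u_d$ satisfies $\|z-u_d\|\le\eta/8$, by Lemma \ref{lem:shrink}(ii) and \eqref{eq:choices}. Therefore $\varphi_F(z)\le\varphi_F(w)+\eta/2$. Since $\la_j\ge\Lambda t$, \eqref{eq:decrement} follows from \eqref{eq:descent} with $w':=z'$.

\smallskip
\emph{Step 3}. Suppose that there are $M^n$ $\Lambda^2$-separated $\eps$-fluctuations. Starting from $w=x$, we apply Step 2 $n$ times, each time with groups of equal size and each time passing to $\mathcal F_j$ and $w'$. This produces a fluctuation $F$ and a point of $C$ at which $\varphi_F\le1-n\eta/2$. Hence $n\le2/\eta$, and every $\Lambda^2$-separated family has fewer than $M^{\lfloor2/\eta\rfloor+1}$ members.

By \eqref{eq:H1}, every $\eps$-fluctuation $(s,t)$ satisfies $t\ge(1+\eps^2)s$. Put $K:=\lceil2\log\Lambda/\log(1+\eps^2)\rceil$. From any chain $s_1<t_1\le s_2<\cdots$ of $\eps$-fluctuations we obtain a $\Lambda^2$-separated family by keeping every $(K+1)$-st member. We conclude that
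\begin{equation}\label{eq:explicit}
N_\eps(y_t)\le(K+1)\,(2L)^{d(\lfloor2/\eta\rfloor+1)}.
\end{equation}
Both $d$ and $\log(K+1)$ are bounded by a multiple of $\log(1/\eta)$, with a constant depending only on $c$. As $c$ and $L$ depend only on $\tau$, the theorem follows.
\end{proof}

\begin{remark}[Metastability]
Let $N$ be the right-hand side of \eqref{eq:explicit}, and let $g$ be a self-map of the positive integers with $g(n)\ge n$. Put $n_0:=1$ and $n_{k+1}:=g(n_k)$. At least one of the intervals $[n_k,g(n_k)]$, $0\le k\le N$, contains no $\eps$-fluctuation. A rate of metastability is therefore obtained by iterating $g$ a number of times which does not depend on $g$. This rate is primitive recursive, and uniform convexity is not needed, in contrast with \cite{KS}.

If $C$ is closed, finiteness of $N_\eps(y_t)$ for all $\eps>0$ also implies that $y_t$ converges in $C$ as $t\to\infty$. In the present setting we thus recover the convergence theorems of \cite{Rei,ST} without Banach limits or a fixed point theorem for nonexpansive mappings.
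\end{remark}

\end{document}
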